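\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\arccosh}{\operatorname{arccosh}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\title{Geodesics in Thurston's earthquake metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented surface of finite type with negative Euler characteristic. The earthquake distance between two points of the Teichm\"uller space $T(S)$ is the infimum of the total length of the earthquake measures in a sequence of left earthquakes leading from the first point to the second. This asymmetric metric is incomplete, and Huang, Ohshika, Pan and Papadopoulos asked whether any two points are joined by a geodesic (cf. \cite{HOPP}). We prove that they are, for every $S$. A path which almost pinches a curve is shortened by means of the cancellation between length and earthquake measure that \v Sari\'c found in the length spectrum Teichm\"uller spaces. We also show that twists along short curves give explicit geodesic segments, and that the left and the right earthquake metrics are not biLipschitz equivalent.
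\end{abstract}

\maketitle

\section{Introduction}

The Teichm\"uller space $T(S)$ of an oriented surface $S$ of genus $g$ with $n$ punctures, $3g-3+n\geq 1$, consists of the marked complete hyperbolic metrics of finite area on $S$. Each tangent vector at $X\in T(S)$ is the initial velocity $e_\mu$ of a unique left earthquake path $t\mapsto E^{t\mu}(X)$, where $\mu$ is a compactly supported measured lamination (cf. \cite{Ker2}). Thurston \cite{Th} showed that
$$
\|e_\mu\|=l_\mu(X)
$$
is an asymmetric norm. The associated path metric $d$ is the {\it earthquake metric}. Barbot and Fillastre \cite{BF} related the norm to co-Minkowski geometry, and Huang, Ohshika, Pan and Papadopoulos \cite{HOPP} made the first systematic study of the metric. They proved that a curve can be pinched along a path of finite length, and that the completion is the augmented Teichm\"uller space, which is not locally compact. They asked whether any two points of $T(S)$ are joined by a geodesic (cf. \cite[\S 1.4]{HOPP}).

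The Weil-Petersson metric has the same completion. For that metric the existence of geodesics is due to Wolpert \cite{Wo3}, and the behavior of geodesics at the added strata is described by Daskalopoulos and Wentworth \cite{DW} and by Wolpert \cite{Wo4}. That theory relies on negative curvature and on the convexity of length functions along geodesics. Neither tool is available for the earthquake metric. We prove the following (cf. Theorems \ref{thm:gap} and \ref{thm:geodesic})

\vskip .2 cm

\noindent {\bf Theorem 1.} {\it For all $X,Y\in T(S)$ there is a path $\gamma:[0,d(X,Y)]\to T(S)$ from $X$ to $Y$ such that
$$
d(\gamma(s),\gamma(t))=t-s
$$
whenever $s\leq t$. Moreover, there is $\eta=\eta(X,Y)>0$ such that
$$
d(X,W)+d(W,Y)\geq d(X,Y)+\eta
$$
for every $W\in T(S)$ which has a simple closed geodesic of length less than $\eta$.}

\vskip .2 cm

Suppose that a path almost pinches a curve $\alpha$. The obvious way to shorten it is to stop the pinching when $l_\alpha$ reaches a small value $\delta$. This is not enough. An earthquake which changes $l_\alpha$ efficiently also twists to the left around $\alpha$, both when $l_\alpha$ decreases and when it increases. Undoing this twisting costs almost nothing when $\alpha$ is almost pinched, but at $l_\alpha=\delta$ it can cost more than what was saved.

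The shortcut that we use comes from the work of \v Sari\'c \cite{Sa} on surfaces of infinite type. He computed the trace of a cuff $\alpha$ after an earthquake whose leaves wind many times around $\alpha$. For one direction of winding, the length of $\alpha$ almost cancels when the mass deposited on $\alpha$ equals the initial length, and afterwards it grows back. In \cite{Sa} this makes an earthquake path leave the length spectrum Teichm\"uller space and return. For us, such an earthquake is a turn near the boundary of $T(S)$ which twists to the right around $\alpha$ and is slightly cheaper than pinching $\alpha$ and opening it again. The saving is of lower order than the cost of the turn. We therefore need a trace formula with precise error terms (cf. \S\ref{sec:trace}), and we compare only paths that deposit exactly the same mass on $\alpha$ (cf. \S\ref{sec:replace}).

It is also asked in \cite[\S 1.4 and \S 1.9]{HOPP} whether some geodesic segment can be given explicitly, whether a short earthquake path can be a geodesic, and whether $d(X,Y)$ is biLipschitz equivalent to the right earthquake metric $d(Y,X)$. The same estimates answer these questions. We have (cf. Theorem \ref{thm:twist})

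\vskip .2 cm

\noindent {\bf Theorem 2.} {\it There is $c=c(S)>0$ with the following property. Let $\alpha$ be a simple closed geodesic of length $l_*<c$ on $X\in T(S)$, and let $X_t=E^{t\alpha}(X)$. Then
\begin{enumerate}
\item $d(X_s,X_t)=(t-s)l_*$ for $0\leq s\leq t\leq 1$,
\item $d(X_t,X)\geq c|\log l_*|\,d(X,X_t)$ for $0\leq t\leq 1/|\log l_*|$.
\end{enumerate}}

\section{The earthquake norm and the Fenchel-Nielsen coordinates}
\label{sec:FN}

The map $\mu\mapsto e_\mu$ is a homeomorphism onto the tangent space, and $E^\mu(X)$ and $l_\mu(X)$ are continuous in $(\mu,X)$ (cf. \cite{Ker1}, \cite{Ker2}). The norm $\|\cdot\|$ is positively homogeneous, subadditive, continuous on the tangent bundle and invariant under the mapping class group (cf. \cite[Theorem 5.2]{Th}, \cite{HOPP}). In particular, $d$ is continuous and $d(X,Y)$ is at most the length of any Lipschitz path from $X$ to $Y$. We use two results from \cite[\S 1.2 and \S 1.5]{HOPP}.

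\begin{theorem}[\cite{HOPP}]
\label{thm:HOPP}
{\rm (1)} The distance $d(X,Y)$ is the infimum of $\sum_k l_{\mu_k}(X_k)$ over all finite sequences $X_{k+1}=E^{\mu_k}(X_k)$ which start at $X$ and end at $Y$.

{\rm (2)} There is $C=C(S)$ such that every tangent vector $V$ satisfies
$$
\|V\|\leq C\sup_\beta\frac{dl_\beta(V)}{l_\beta},
$$
where $\beta$ runs over the simple closed geodesics.
\end{theorem}

By a {\it curve} we mean a simple closed geodesic. The derivative $dl_\gamma(e_\beta)$ is the sum of the cosines of the angles at which the curves $\beta$ and $\gamma$ cross (cf. \cite{Ker1}, \cite{Wo1}). Hence $|dl_\gamma(e_\mu)|\leq i(\mu,\gamma)$. By the collar lemma \cite{Bu}, $i(\mu,\gamma)\leq C(K)l_\mu$ as long as $l_\gamma\leq K+1$. This gives

\begin{lemma}
\label{lem:slow}
For each $K>0$ there is $c(K)>0$ such that, if $l_\gamma(Z)\leq K$, then $l_\gamma<K+1$ on every path of length at most $c(K)$ which starts at $Z$.
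\end{lemma}

Let $\cP=\{\alpha_j\}$ be a pants decomposition. Denote by $l_j$ the length of $\alpha_j$ and by $l_j\theta_j$ its left twist parameter, measured between feet of seams. Thus a Dehn twist changes $\theta_j$ by $1$. In the coordinates $(l_j,\theta_j)$ put
$$
A_j=\frac{1}{l_j}\frac{\partial}{\partial\theta_j}=e_{\alpha_j},\qquad B_j=l_j\frac{\partial}{\partial l_j}.
$$
By Wolpert \cite{Wo1}, \cite{Wo2}, $e_\beta$ is the Hamiltonian vector field of $l_\beta$ for the form $\sum_j dl_j\wedge d(l_j\theta_j)$. Explicitly,
\begin{equation}
\label{eq:ham}
e_\beta=\sum_j\frac{1}{l_j}\big[(B_jl_\beta)A_j-(A_jl_\beta)B_j\big].
\end{equation}

We distinguish one cuff $\alpha=\alpha_0$ and write $l=l_0$, $\theta=\theta_0$. The {\it $\alpha$-part} of a tangent vector $V$ is the pair $(dl(V),l^2d\theta(V))$. The coefficients of $A_j$ and $B_j$ for $j\geq 1$ are its {\it remaining components}. By (\ref{eq:ham}), the $\alpha$-part of $e_\beta$ is $(-A_0l_\beta,B_0l_\beta)$. For $\varphi\in\mathbb{R}$, let $D^\varphi:T(S)\to T(S)$ add $\varphi$ to $\theta$. This map depends only on $\alpha$, and it is an isometry when $\varphi\in\mathbb{Z}$. For $\varphi\geq 0$ we have
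\begin{equation}
\label{eq:left}
d(Z,D^\varphi Z)\leq\varphi\, l(Z)^2.
\end{equation}

Let $L_0$ be the Bers constant of $S$. Every $Z\in T(S)$ has a pants decomposition with cuffs of length at most $L_0$, and every sufficiently short curve is one of these cuffs (cf. \cite{Bu}). We say that $\cP$ is {\it bounded on $Z$} if its cuffs have length at most $L_0+2$. Put
$$
\Lambda(x)=\max\{1,\log(1/x)\}.
$$
Until \S\ref{sec:replace}, the constants $C$, the constants in $O(\cdot)$ and the meaning of ``small'' depend only on $S$.

\section{The trace of a curve which winds around a cuff}
\label{sec:trace}

Let $\beta$ be a curve which is not a cuff of $\cP$, and let $N$ be the number of its intersections with the cuffs. A lift of $\beta$ to $\mathbb{H}^2$ crosses a sequence of lifts $G_k$ of cuffs, and all the quantities below are $N$-periodic in $k$. Let $\alpha_{j(k)}$ be the cuff covered by $G_k$ and put $\lambda_k=l_{j(k)}$. Let $d_k$ be the length of the common orthogonal to $G_k$ and $G_{k+1}$. Let $s_k$ be the signed distance between the feet of the two orthogonals on $G_k$. Let $\sigma_k$ be the signed distance between the projections to $G_k$ of the two endpoints of the lift of $\beta$. The signs are such that left twisting increases $s_k$ and $\sigma_k$. The angle $\phi_k$ of the crossing satisfies $\cos\phi_k=\tanh(\sigma_k/2)$.

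The orthogonals project to simple arcs in pairs of pants. Let a pair of pants have boundary lengths $2a,2b,2c$, where a cusp has length $0$. The simple orthogonal from the first boundary to the second one, and the simple orthogonal from the first boundary to itself, have lengths $d$ and $d'$ given by
\begin{gather*}
\cosh d=\frac{\cosh c+\cosh a\cosh b}{\sinh a\sinh b},\\
\sinh^2\frac{d'}{2}=\frac{\cosh^2b+\cosh^2c+2\cosh a\cosh b\cosh c}{\sinh^2a}.
\end{gather*}
The feet of the second arc are at distance $x<a$ from the foot of the first, where $\sinh x\sinh(d'/2)=\cosh b$ (cf. \cite{Bu}). The feet of the two seams on a boundary are antipodal. It follows that on the whole of $T(S)$
\begin{equation}
\label{eq:pants}
e^{-d_k}=\lambda_k\lambda_{k+1}g_k,\qquad s_k=\lambda_k(\theta_{j(k)}+n_k+\psi_k).
\end{equation}
Here $n_k$ is an integer, $g_k>0$ and $|\psi_k|\leq 2$. The functions $g_k$ and $\psi_k$ belong to a finite list of smooth functions of the {\it squares} $l_j^2\in[0,\infty)$. Applying a Dehn twist along $\alpha$ to $\beta$ adds the same number $\pm1$ to each $n_k$ with $j(k)=0$ and changes nothing else.

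The ratio $\sigma_k/\lambda_k$ is the twisting number of Minsky, and the next lemma is essentially contained in \cite[\S 3]{Mi}.

\begin{lemma}
\label{lem:winding}
The following hold on the whole of $T(S)$.
\begin{enumerate}
\item $|\sigma_k-s_k|\leq 2\lambda_k$, and $|s_k-s_{k'}|\leq 5\lambda_k$ if $j(k)=j(k')$.
\item If $\beta$ crosses $\alpha$, there is an integer $n(\beta)$ with $|\theta+n(\beta)|\leq l_\beta/l+5$.
\item If $\theta'$ is the twist coordinate of $\alpha$ for another pants decomposition, then the oscillation of $\theta-\theta'$ is at most $16$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geodesic $G_{k\pm1}$ is disjoint from its translates by the stabilizer of $G_k$, so its projection to $G_k$ has length at most $\lambda_k$. This projection contains the foot of the orthogonal and the projection of an endpoint of the lift of $\beta$. Thus $|\sigma_k-s_k|\leq2\lambda_k$. If two lifts of $\beta$ which cross $G_k$ had values of $\sigma$ differing by more than $\lambda_k$, one would cross a translate of the other. Since $\beta$ is simple, (1) follows.

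Let $j(k)=0$. Two hyperbolic elements of a torsion-free Fuchsian group whose axes cross at the angle $\phi_k$ satisfy $\sinh(l/2)\sinh(l_\beta/2)\sin\phi_k\geq1$, because their commutator is not elliptic (cf. \cite[\S 11.6]{Be}). As $\sin\phi_k=1/\cosh(\sigma_k/2)$, we get $|\sigma_k|\leq l+l_\beta$. Also $|\sigma_k/l-\theta-n_k|\leq4$, and $\sigma_k$ does not depend on $\cP$. This gives (2) and (3).
\end{proof}

Assume from now on that $\cP$ is bounded on $Z$. By the collar lemma, $N\leq Cl_\beta$ and $q_k:=e^{-d_k}<q$ for a constant $q<1$. Put
$$
t_k=\tanh(s_k/2),\qquad \xi_k=\lambda_kt_k,\qquad p=(\xi_k,\lambda_k^2,g_k)_{k=1}^N\in\mathbb{R}^{3N}.
$$
Call any such $p$ {\it admissible} if $0<\lambda_k<C$, $1/C<g_k<C$, $|t_k|<1$ and $\lambda_k\lambda_{k+1}g_k<q$ for all $k$. The main term in the next lemma is familiar from \cite{Mi} and \cite{CR}. What we need is the control on the derivatives of the remainder.

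\begin{lemma}
\label{lem:trace}
We have
\begin{equation}
\label{eq:length}
l_\beta=\sum_{k=1}^N2\log\frac{\cosh(s_k/2)}{\lambda_k}+\Psi(p),
\end{equation}
where $\Psi$ is a smooth function of admissible $p$ which satisfies
$$
|\Psi|\leq CN,\qquad |d\Psi(v)|\leq C|v|_1,\qquad |d^2\Psi(v,v')|\leq C|v|_\infty|v'|_1 .
$$
Here $|\cdot|_1$ and $|\cdot|_\infty$ are the $\ell^1$ and $\ell^\infty$ norms, and $C$ is independent of $N$.
\end{lemma}

\begin{proof}
The covering transformation of $\beta$ is conjugate to
$$
\prod_{k=1}^N e^{d_k/2}\cosh(s_k/2)\begin{pmatrix}1&t_k\\ t_k&1\end{pmatrix}\begin{pmatrix}1&0\\ 0&q_k\end{pmatrix}.
$$
The $k$-th factor acts on the slope of a column vector $(1,z)$ by $z\mapsto(t_k+q_kz)/(1+t_kq_kz)$. This map contracts the metric $|dz|/(1-z^2)$ on $(-1,1)$ by the factor $q_k$ at least. Hence there is a unique periodic solution $z_k\in(-1,1)$ of
$$
z_k=\frac{t_k+q_kz_{k+1}}{1+t_kq_kz_{k+1}},
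$$
and $(1,z_1)$ is the eigenvector for the larger eigenvalue $e^{l_\beta/2}$. In the variables $w_k=\lambda_kz_k$ the equations become
\begin{equation}
\label{eq:w}
w_k=\frac{\xi_k+\lambda_k^2g_kw_{k+1}}{1+\xi_kg_kw_{k+1}}.
\end{equation}
Computing the eigenvalue gives (\ref{eq:length}) with
$$
\Psi=\sum_{k=1}^N\big[2\log(1+\xi_kg_kw_{k+1})-\log g_k\big].
$$
All variables are bounded and $1+\xi_kg_kw_{k+1}\geq1-q$. Therefore the summands of $\Psi$ and the right side of (\ref{eq:w}) are bounded, together with their partial derivatives of order one and two.

Let $K$ be the derivative in $w$ of the right side of (\ref{eq:w}). It is a weighted cyclic shift. The weights of $K^r$ are $\lambda_k/\lambda_{k+r}$ times the derivative of the composition of $r$ of the above contractions, the one which sends $z_{k+r}$ to $z_k$. This derivative is at most $q^{r-1}q_{k+r-1}/(1-q^2)$, and $q_{k+r-1}\leq C\lambda_{k+r}$. Thus the weights of $K^r$ are at most $Cq^r$, and $(I-K)^{-1}$ is uniformly bounded on $\ell^1$ and on $\ell^\infty$.

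Differentiating (\ref{eq:w}) once, we get $|dw(v)|_1\leq C|v|_1$ and $|dw(v)|_\infty\leq C|v|_\infty$. Differentiating again, we get $|(I-K)d^2w(v,v')|_1\leq C|v|_\infty|v'|_1$. The bounds on $\Psi$ follow by the chain rule.
\end{proof}

\begin{definition}
If $\beta$ crosses $\alpha$, choose $k$ with $j(k)=0$ and call $u=-\sigma_k/2$ the {\it winding} of $\beta$ around $\alpha$. If $\beta$ is disjoint from $\alpha$, put $u=0$.
\end{definition}

By Lemma \ref{lem:winding}, $s_k=-2u+O(l)$ at every crossing with $\alpha$. Put
$$
h(l,u)=2\log\frac{\cosh u}{l},\qquad b(u)=2(u\tanh u-1).
$$

\begin{proposition}
\label{prop:estimates}
Let $\cP$ be bounded on $Z$, let $\beta$ be a curve which is not a cuff, and put $i=i(\beta,\alpha)$.
\begin{enumerate}
\item $|A_jl_\beta|+|B_jl_\beta|\leq Cl_\beta$ for all $j$.
\item The $\alpha$-part of $e_\beta$ is $i\cdot(\tanh u,b(u))+O(li+l^2N)$.
\item Let $Z'$ differ from $Z$ only in the coordinates $(l,\theta)$, and assume that $l=l(Z)$ and $l'=l(Z')$ are at most $\delta\leq1$. Let $\beta'$ be the image of $\beta$ under a power of the Dehn twist along $\alpha$, and let $u'$ be its winding on $Z'$. Put $\eps=\delta i+\delta^2N$. Then
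$$
l_{\beta'}(Z')-l_\beta(Z)=i\,\big(h(l',u')-h(l,u)\big)+O(\eps),
$$
and the remaining components of $e_{\beta'}$ at $Z'$ and of $e_\beta$ at $Z$ differ by $O(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V$ be $A_j$ or $B_j$. By (\ref{eq:length}),
\begin{equation}
\label{eq:derivative}
Vl_\beta=\sum_k(t_kVs_k-2V\log\lambda_k)+d\Psi(Vp).
\end{equation}
Let $\chi_k$ be $1$ if $j(k)=j$ and $0$ otherwise. By (\ref{eq:pants}),
\begin{equation}
\label{eq:Vs}
A_js_k=\chi_k,\qquad B_js_k=\chi_ks_k+\lambda_kB_j\psi_k,
\end{equation}
and each of $B_j\psi_k$, $B_jg_k$ is $l_j^2$ times a smooth function of the squared cuff lengths. We use repeatedly that $s\tanh(s/2)$ is Lipschitz, and that $\tanh(s/2)$, $\cosh^{-2}(s/2)$ and $s\cosh^{-2}(s/2)$ are bounded and Lipschitz. In particular, the $k$-th triple of entries of $Vp$ is $O(\chi_kl_j+l_j^2)$.

It follows that $|Vl_\beta|\leq\sum_k|s_k|+CN$. By (\ref{eq:length}) we have $\sum_k|s_k|\leq l_\beta+CN$, and (1) follows.

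For $j=0$ we have $|Vp|_1\leq C(li+l^2N)$. In the sum in (\ref{eq:derivative}), a crossing with $\alpha$ contributes $-\tanh u+O(l)$ if $V=A_0$ and $b(u)+O(l)$ if $V=B_0$. Any other crossing contributes $O(l^2)$. This proves (2).

To prove (3), let $p'$ be the data of $\beta'$ on $Z'$. Join $p$ to $p'$ by changing $l$ and the $t_k$ with $j(k)=0$ linearly, while the $g_k$ and the other $s_k$ are given by (\ref{eq:pants}). This path is admissible. Along it each $g_k$ varies by $O(\delta^2)$. If $j(k)\neq0$ then $s_k$ varies by $O(\lambda_k\delta^2)$, and if $j(k)=0$ then $\xi_k$ varies by $O(\delta)$. Thus the $\ell^1$-length of the path is $O(\eps)$. The formula for $l_{\beta'}(Z')-l_\beta(Z)$ now follows from (\ref{eq:length}).

Let $j\geq1$. We compare (\ref{eq:derivative}) for $(\beta,Z)$ and for $(\beta',Z')$. By (\ref{eq:Vs}), a term of the sum with $j(k)=0$ is $O(\delta l_j^2)$ in both cases, and a term with $j(k)\neq0$ changes by $O(l_j\delta^2)$. Similarly, an entry $V\xi_k$ with $j(k)=0$ is $O(\delta^2l_j^2)$ in both cases, and every other entry of $Vp$ changes by $O(l_j\delta^2)$. Since $|Vp|_\infty\leq Cl_j$, Lemma \ref{lem:trace} gives
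$$
|d\Psi_p(Vp)-d\Psi_{p'}(Vp')|\leq C\eps|Vp|_\infty+C|Vp-Vp'|_1\leq Cl_j\eps .
$$
Hence $Vl_\beta$ changes by $O(l_j\eps)$, and (\ref{eq:ham}) finishes the proof.
\end{proof}

\section{Upper bounds on norms}
\label{sec:norms}

\begin{lemma}
\label{lem:fields}
If $\cP$ is bounded on $Z$, then $\|\pm A_j\|$ and $\|\pm B_j\|$ are at most $Cl_j\Lambda(l_j)$ for all $j$.
\end{lemma}

\begin{proof}
The bound in Proposition \ref{prop:estimates}(1) is trivial when $\beta$ is a cuff. Therefore all four norms are at most $C$ by Theorem \ref{thm:HOPP}(2). It remains to consider a short cuff, which we may take to be $\alpha$.

Choose a curve $\beta$ which crosses $\alpha$ once or twice and crosses no other cuff. After applying Dehn twists, its winding is within $O(l)$ of any prescribed $u\in\{-2,0,2\}$. Then $l_\beta\leq C\Lambda(l)$ by (\ref{eq:length}). Proposition \ref{prop:estimates}(2), applied to the other cuffs in place of $\alpha$, shows that the remaining components of $e_\beta$ are bounded. After subtracting them and dividing by $i(\beta,\alpha)$, we have a vector of norm at most $C\Lambda(l)$ with no remaining components and with $\alpha$-part $(\tanh u,b(u))+O(l)$. Since $b(0)<0<b(\pm2)$, the three $\alpha$-parts span a triangle which contains a fixed disk around the origin. The $\alpha$-parts of $A_0$ and $B_0$ are $(0,l)$ and $(l,0)$, so the lemma follows by subadditivity.
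\end{proof}

If $l=l(Z)$ is small, we can move along $-B_0$ until $\alpha$ is arbitrarily short, change $\theta$ at an arbitrarily small cost, and return. Thus
\begin{equation}
\label{eq:free}
d(Z,D^\varphi Z)\leq Cl\Lambda(l)\qquad\text{for all }\varphi\in\mathbb{R}.
\end{equation}

The next lemma gives the cost of changing the winding of an earthquake without changing the mass that it deposits on $\alpha$.

\begin{lemma}
\label{lem:transfer}
Let $\delta$ be small, let $Z,Z',\beta$ be as in Proposition \ref{prop:estimates}(3), and let $\tilde u\in\mathbb{R}$. Let $V$ be the vector at $Z'$ which has the $\alpha$-part $i\cdot(\tanh\tilde u,b(\tilde u))$ and the same remaining components as $e_\beta$ at $Z$. Then
$$
\|V\|\leq l_\beta(Z)+i\,\big(h(l',\tilde u)-h(l,u)\big)+C\Lambda(\delta)\big(\delta i+\delta^2l_\beta(Z)\big).
$$
\end{lemma}

\begin{proof}
If $i>0$, choose $\beta'$ with $u'=\tilde u+O(l')$, and otherwise let $\beta'=\beta$. By Proposition \ref{prop:estimates}, the vector $V-e_{\beta'}$ has the $\alpha$-part $O(l'i+l'^2N)$ and the remaining components $O(\eps)$. By Lemma \ref{lem:fields}, its norm is at most
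$$
C\Lambda(l')(l'i+l'^2N)+C\eps\leq C\Lambda(\delta)\eps .
$$
Add $\|e_{\beta'}\|=l_{\beta'}(Z')$, and use Proposition \ref{prop:estimates}(3) and $N\leq Cl_\beta(Z)$.
\end{proof}

We also need to pass from one pants decomposition to another. Denote by $R^{\cP}_x(Z)$ the point obtained from $Z$ by setting $l=x$ and keeping all the other coordinates for $\cP$.

\begin{lemma}
\label{lem:charts}
Let $\cP$ and $\cP'$ contain $\alpha$ and have cuffs of length at most $L_0+1$ on $Z$. If $\delta$ is small and $l(Z),x\leq\delta$, then
$$
d\big(R^{\cP}_x(Z),R^{\cP'}_x(Z)\big)\leq C\delta^2\Lambda(\delta).
$$
\end{lemma}

\begin{proof}
We follow the vector field $\pm B_0$ of $\cP$ from $Z$ to $R_x^{\cP}(Z)$ and estimate the change of the coordinates for $\cP'$, which are marked by primes. By Proposition \ref{prop:estimates}(2), every curve $\beta\neq\alpha$ disjoint from $\alpha$ satisfies
\begin{equation}
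\label{eq:disjoint}
|B_0l_\beta|\leq Cl^2l_\beta .
\end{equation}
The integral of $l^2|d\log l|$ along the path is at most $\delta^2$. Therefore $\log l_j'$ varies by $O(\delta^2)$ for $j\geq1$. In particular $\cP'$ stays bounded, and (\ref{eq:disjoint}) holds for $B_0'$ as well. Write
$$
B_0=B_0'+a_0A_0+\sum_{j\geq1}(a_jA_j'+\rho_jB_j'),
$$
where $\rho_j=O(l^2)$ by (\ref{eq:disjoint}).

Fix $j\geq1$ and a point of the path. Choose a curve $\beta$ which crosses $\alpha_j'$ once or twice and crosses no other cuff of $\cP'$. After applying Dehn twists, we have $1\leq\sigma_k\leq C$ at each crossing. Then $A_j'l_\beta\geq\tanh(1/2)$ by the cosine formula, and $l_\beta\leq C\Lambda(l_j')$ by (\ref{eq:length}). Apply the above identity to $l_\beta$. By (\ref{eq:disjoint}) and Proposition \ref{prop:estimates}(1) we get $|a_j|\leq Cl^2\Lambda(l_j')$. Hence $\theta_j'$ varies by at most $C\delta^2\Lambda(l_j')/l_j'$. Finally, $\theta_0'$ varies by at most $16$ by Lemma \ref{lem:winding}(3).

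We now restore these coordinates one at a time. By Lemma \ref{lem:fields}, the cost is at most $C\delta^2\sum_{j\geq1}l_j'\Lambda(l_j')^2+Cx^2\Lambda(x)\leq C\delta^2\Lambda(\delta)$.
\end{proof}

\section{Changing the length of a cuff along a path}
\label{sec:replace}

\begin{definition}
A {\it twist path} for $\alpha$ is a finite concatenation of left earthquake paths along curves which cross $\alpha$. We parametrize it as $Z(m)$, where $m$ is the mass deposited on $\alpha$. Thus $Z'(m)=e_\beta/i(\beta,\alpha)$ on the piece which corresponds to $\beta$.
\end{definition}

Let $\nu(m)=l_\beta/i(\beta,\alpha)$ be the speed of a twist path, $l(m)$ the length of $\alpha$, and $u(m)$ the winding of $\beta$. The function $u$ is bounded and piecewise continuous. For an interval $J$ put $\len(J)=\int_J\nu\,dm$, and let $|J|$ be the length of the interval, that is, its mass. We assume that the whole path has length at most $T$, and the constants may now depend on $T$.

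Assume that $l$ is small on $J$. By Lemma \ref{lem:slow}, we can divide $J$ into at most $C$ subintervals such that on each of them some pants decomposition containing $\alpha$ has cuffs of length at most $L_0+1$. On each subinterval, Proposition \ref{prop:estimates}(2) gives
\begin{equation}
\label{eq:ode}
\frac{dl}{dm}=\tanh u+O(l+l^2\nu),\qquad l^2\frac{d\theta}{dm}=b(u)+O(l+l^2\nu).
\end{equation}
Let $n_J$ be the sum of the increments of the twist coordinates of $\alpha$ over the subintervals, each for its own decomposition. By Lemma \ref{lem:winding}(3), $n_J$ differs by at most $C$ from the increment over $J$ of the twist coordinate of $\alpha$ for any fixed decomposition.

\begin{proposition}
\label{prop:replace}
Let $\delta$ be small. Assume that $l\leq\delta$ on $J=[m_-,m_+]$ and that $l(m_\pm)\geq\delta/2$. Let $\tilde l:J\to(0,\delta]$ be a Lipschitz function with $\tilde l(m_\pm)\geq\delta/2$ and $d\tilde l/dm=\tanh\tilde u$, where $\tilde u$ is bounded and measurable. Put
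$$
\Theta=\int_J\frac{b(\tilde u)}{\tilde l^2}\,dm .
$$
Then for every $\kappa\geq0$
\begin{multline*}
d\big(Z(m_-),D^{\Theta+\kappa-n_J}Z(m_+)\big)\leq\len(J)+\int_J\big(h(\tilde l,\tilde u)-h(l,u)\big)dm+\kappa\min_J\tilde l^{\,2}\\
+C\Lambda(\delta)\Big(\delta|J|+\delta^2+\sum_\pm|\tilde l(m_\pm)-l(m_\pm)|\Big).
\end{multline*}
\end{proposition}

\begin{proof}
Define $\varphi$ on $J$ by $\varphi(m_-)=0$ and
$$
\frac{d\varphi}{dm}=\frac{b(\tilde u)}{\tilde l^2}-\frac{d\theta}{dm},
$$
with an additional jump by $\kappa$ at a point where $\tilde l$ is minimal. Here $\theta$ refers to the decomposition $\cP$ of the current subinterval. On that subinterval consider the path
$$
\tilde Z(m)=R^{\cP}_{\tilde l(m)}\big(D^{\varphi(m)}Z(m)\big).
$$
Its velocity has the $\alpha$-part $(\tanh\tilde u,b(\tilde u))$ and the same remaining components as $Z'(m)$. By Lemma \ref{lem:transfer}, its speed is almost everywhere at most
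$$
\nu+h(\tilde l,\tilde u)-h(l,u)+C\Lambda(\delta)(\delta+\delta^2\nu).
$$
The jump of $\varphi$ costs at most $\kappa\min\tilde l^{\,2}$ by (\ref{eq:left}). Each change of decomposition costs at most $C\delta^2\Lambda(\delta)$ by Lemma \ref{lem:charts}. At the two ends we move along $\pm B_0$, which costs at most $C\Lambda(\delta)|\tilde l(m_\pm)-l(m_\pm)|$ by Lemma \ref{lem:fields}. The final value of $\varphi$ is $\Theta+\kappa-n_J$.
\end{proof}

\section{Bounding the twisting along an almost shortest path}
\label{sec:twisting}

Fix $X,Y\in T(S)$. In this section and the next one the constants $C$ depend on $S$, $X$ and $Y$. We first choose a small $\delta_0$, less than half the length of every curve on $X$ and on $Y$. Next we choose $\delta=2^{-K}\delta_0$ with $K$ a large integer, and we put $\eta=\delta^3$. These choices depend only on $S$, $X$ and $Y$.

Suppose that there are $W\in T(S)$ and a curve $\alpha$ such that
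\begin{equation}
\label{eq:contrary}
l_\alpha(W)<\eta,\qquad d(X,W)+d(W,Y)<d(X,Y)+\eta .
\end{equation}
By Theorem \ref{thm:HOPP}(1), a finite sequence of earthquakes of total length less than $d(X,Y)+\eta$ leads from $X$ through $W$ to $Y$. Weighted curves which cross $\alpha$ are dense in the space of measured laminations. After perturbing the earthquakes we obtain a twist path $Z(m)$ from $X$ to a point $Y'$, as close to $Y$ as we wish, such that
\begin{equation}
\label{eq:almost}
\text{the length of the path is less than }d(X,Y')+\eta,
\end{equation}
and such that $l(0)<\eta$ after a translation of the parameter. We can take $T=d(X,Y)+2$.

For $\delta\leq\lambda\leq\delta_0$, a {\it $\lambda$-excursion} is the closure of a component of $\{m:l(m)<\lambda\}$. We have $l=\lambda$ at both of its endpoints. Let $J_\lambda$ be the $\lambda$-excursion which contains $0$.

\begin{lemma}
\label{lem:mass}
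Every $\lambda$-excursion $J$ satisfies
$$
\int_J(1+|u|)\,dm\leq C\lambda\Lambda(\lambda).
$$
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:replace} with $2\lambda$ in place of $\delta$, and with $\tilde l=2\lambda$, $\tilde u=0$ and $\kappa=0$. Correct the twist at the end of $J$ by (\ref{eq:free}). We have
$$
h(l,u)-h(2\lambda,0)\geq2\log(2\cosh u)\geq\tfrac12(1+|u|).
$$
Thus (\ref{eq:almost}) gives
$$
\frac12\int_J(1+|u|)\,dm\leq\eta+C\lambda\Lambda(\lambda)(|J|+1).
$$
Since $\delta_0$ is small, the term containing $|J|$ is absorbed by the left side.
\end{proof}

\begin{lemma}
\label{lem:unique}
We have $l>\lambda/2$ outside $J_\lambda$.
\end{lemma}

\begin{proof}
Otherwise $l$ takes the value $\lambda/2$ on a $\lambda$-excursion $J=[m_-,m_+]$ different from $J_\lambda$. By (\ref{eq:ode}), $l\leq3\lambda/4$ on a subinterval of $J$ of mass at least $\lambda/8$. Apply Proposition \ref{prop:replace} with $\lambda$ in place of $\delta$, with $\tilde l=\lambda$ and $\tilde u=0$, and with $\kappa\in[0,1)$ such that $k=\Theta+\kappa-n_J$ is an integer. Using Lemma \ref{lem:mass}, we get
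$$
d\big(Z(m_-),D^kZ(m_+)\big)\leq\len(J)-\frac{\lambda}{4}\log\frac43+C\lambda^2\Lambda(\lambda)^2\leq\len(J)-\frac{\lambda}{20}.
$$

Assume that $m_+<0$. We continue from $D^kZ(m_+)$ along the image of the path under the isometry $D^k$ until we reach $D^kZ(0)$. We then return to $Z(0)$, at the cost $C\eta\Lambda(\eta)$ by (\ref{eq:free}). If instead $m_->0$, we go from $Z(0)$ to $D^{-k}Z(0)$, then to $D^{-k}Z(m_-)$, and then to $Z(m_+)$. In both cases the path from $X$ to $Y'$ is shortened by at least $\lambda/20-C\eta\Lambda(\eta)>\eta$. This contradicts (\ref{eq:almost}).
\end{proof}

\begin{lemma}
\label{lem:total}
For $J=J_\delta$ we have $|n_J|\leq C\Lambda(\delta)/\delta$.
\end{lemma}

\begin{proof}
Let $\theta$ be the twist coordinate of $\alpha$ for a fixed pants decomposition. On a surface with $l\geq\delta_0/2$ there is a curve which crosses $\alpha$ and has length at most $C(\delta_0)$. Indeed, either a cuff of a Bers decomposition crosses $\alpha$, or $\alpha$ is one of its cuffs and we take the curve with winding $O(l)$ from the proof of Lemma \ref{lem:fields}.

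By Lemma \ref{lem:unique}, this applies to every point of the path outside $J_{\delta_0}$. Lemmas \ref{lem:slow} and \ref{lem:winding}(2) then show that $\theta$ changes by at most $C(\delta_0)$ on each of the two components of the complement of $J_{\delta_0}$. The lengths of all curves on $X$ and on $Y'$ are uniformly comparable, so Lemma \ref{lem:winding}(2) also gives $|\theta(X)-\theta(Y')|\leq C(\delta_0)$. Therefore the increment of $\theta$ over $J_{\delta_0}$ is at most $C(\delta_0)$ in absolute value.

Let $\delta\leq\lambda\leq\delta_0/2$. On $J_{2\lambda}\setminus J_\lambda$ we have $l>\lambda/2$. By (\ref{eq:ode}), Lemma \ref{lem:mass} and Lemma \ref{lem:winding}(3), the change of $\theta$ on each component of this set is at most
$$
\frac{C}{\lambda^2}\int_{J_{2\lambda}}(1+|u|)\,dm+C\leq\frac{C\Lambda(\lambda)}{\lambda}.
$$
Summing over $\lambda=\delta,2\delta,\ldots,\delta_0/2$ gives $|n_J|\leq C(\delta_0)+C\Lambda(\delta)/\delta$. The first term is smaller than the second when $K$ is large.
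\end{proof}

\section{Shortening the path by cancellation}
\label{sec:shortcut}

Let $J=J_\delta=[m_-,m_+]$. We construct a function $\tilde l$ for which Proposition \ref{prop:replace} contradicts (\ref{eq:almost}).

Consider first the hyperbola
\begin{equation}
\label{eq:hyperbola}
\tilde l=\sqrt{r^2+m^2}=r\cosh\tilde u,\qquad m=r\sinh\tilde u .
\end{equation}
This is the shape that the trace formula of \v Sari\'c \cite[\S 4]{Sa} takes, to the leading order, for a short cuff under a single earthquake. The value $r$ is what is left of the length at the moment of cancellation. Along (\ref{eq:hyperbola}) we have
\begin{equation}
\label{eq:turn}
\frac{d\tilde l}{dm}=\tanh\tilde u,\qquad h(\tilde l,\tilde u)=2\log\frac1r,\qquad\frac{b(\tilde u)}{\tilde l^2}=-\frac{d}{dm}\Big(\frac{2\tilde u}{\tilde l}\Big).
\end{equation}

Before inserting the hyperbola, we make the winding monotone. We describe the construction on $[0,m_+]$. The functions $h$ and $b$ are even in $u$, so the same construction applies to $[m_-,0]$ after changing the signs of $m$ and $u$. Put $\delta_1=\delta-\delta^{7/4}$. For a positive function $U$ on $(0,\delta_1)$ define
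$$
M(U)=\int_0^{\delta_1}\coth U(x)\,dx,\qquad I(U)=\int_0^{\delta_1}2\log\Big(\frac{\delta_1\cosh U(x)}{x}\Big)\coth U(x)\,dx .
$$
If $\tilde l$ increases from $0$ to $\delta_1$ with $\tilde u=U(\tilde l)$, then it uses the mass $M(U)$, and the integral of $h(\tilde l,\tilde u)-h(\delta_1,0)$ is $I(U)$.

\begin{lemma}
\label{lem:monotone}
There is a bounded, positive, nonincreasing function $U$ on $(0,\delta_1)$ such that $U\geq1$ on $(0,\delta_1/5]$, $M(U)\leq m_+$ and
$$
I(U)\leq\int_0^{m_+}\big(h(l,u)-h(\delta_1,0)\big)dm+\delta^{3/2}.
$$
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(\delta)$ and recall from Lemma \ref{lem:mass} that $m_+\leq C\delta\Lambda$. Let $u^*$ be the nonincreasing rearrangement of $|u|$ on $[0,m_+]$. The function $F(m)=\int_0^m\tanh u^*$ is concave, and $F(m)\geq\int_0^m\tanh|u|$. By (\ref{eq:ode}) we have $dl/dm\leq\tanh|u|+C(1+\delta\nu)l$. Gronwall's inequality gives
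\begin{equation}
\label{eq:gronwall}
l(m)\leq e^{C\delta\Lambda}\big(F(m)+\eta\big).
\end{equation}
Since $l(m_+)=\delta$, we get $F(m_+)>\delta_1$. Let $F(m_1)=\delta_1$. Then $u^*>0$ on $[0,m_1]$, and $F(m)\geq m/(C\Lambda)$ there by concavity.

Put $U_0=u^*\circ F^{-1}$ on $(0,\delta_1)$. Then $M(U_0)=m_1$ and
$$
I(U_0)=\int_0^{m_1}2\log\cosh u^*\,dm+\int_0^{m_1}2\log\frac{\delta_1}{F}\,dm .
$$
The first integral is at most $\int_0^{m_+}2\log\cosh u\,dm$. By (\ref{eq:gronwall}) and the inequality $\log(1+x)\leq\sqrt x$, on $(0,m_1]$ we have
$$
\log\frac{\delta_1}{F}\leq\log\frac{\delta_1}{l}+C\delta\Lambda+\sqrt{\frac{C\Lambda\eta}{m}} .
$$
On $[m_1,m_+]$ we have $\log(\delta_1/l)\geq-2\delta^{3/4}$. Therefore the second integral exceeds $\int_0^{m_+}2\log(\delta_1/l)\,dm$ by at most $C\delta^2\Lambda^2+C\delta^{7/4}\Lambda\leq\delta^{3/2}$. Thus $U_0$ satisfies the required bounds on $M$ and $I$.

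Let $U=\max\{U_0,1\}$ on $(0,\delta_1/5]$ and $U=U_0$ elsewhere. This does not increase $M$. For $G\geq2\log5$, the derivative of $v\mapsto(2\log\cosh v+G)\coth v$ is at most $2-G/\sinh^2v$, which is negative on $(0,1]$. Hence it does not increase $I$ either.
\end{proof}

Let $U_+$ and $U_-$ be the functions obtained from the two halves of $J$. Put
$$
y_0=\delta^{5/4},\qquad r=\min_\pm\frac{y_0}{\cosh U_\pm(y_0)} .
$$
The function $\arccosh(x/r)$ increases from $0$, and the functions $U_\pm$ are nonincreasing. Thus there are $y_\pm\in(r,y_0]$, one of them equal to $y_0$, such that $a_\pm=\arccosh(y_\pm/r)$ satisfies
$$
U_\pm\geq a_\pm\ \text{ on }(0,y_\pm),\qquad U_\pm\leq a_\pm\ \text{ on }(y_\pm,\delta_1).
$$
Since $y_0<\delta_1/5$, we have $a_\pm\geq1$.

We define $\tilde l$ on $[0,m_+]$, omitting the index $+$ from $U$, $y$ and $a$. Starting from $\tilde l(0)=r$, it follows the hyperbola (\ref{eq:hyperbola}) until it reaches $y$. Then it increases from $y$ to $\delta_1$ with $\tilde u=U(\tilde l)$. Then it stays at $\delta_1$ with $\tilde u=0$. The hyperbola uses the mass $\sqrt{y^2-r^2}<y$. Hence the first two stages use less than $M(U)\leq m_+$, and $\tilde l$ is well defined. On $[m_-,0]$ we do the same with $U_-$, $y_-$ and $a_-$.

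We estimate the cost of $\tilde l$. The contribution of $(0,y)$ to $I(U)$ is at least
$$
\int_0^y2\log\frac{\delta_1\cosh a}{x}\,dx=2y\log\frac{\delta_1}{r}+2y .
$$
By (\ref{eq:turn}), the integral of $h(\tilde l,\tilde u)-h(\delta_1,0)$ over the hyperbola is at most $2y\log(\delta_1/r)$. Adding the two halves and using Lemma \ref{lem:monotone}, we get
\begin{equation}
\label{eq:gain}
\int_J\big(h(\tilde l,\tilde u)-h(l,u)\big)dm\leq-2(y_++y_-)+2\delta^{3/2}.
\end{equation}

Next we estimate the twisting. By (\ref{eq:turn}), the contribution of $[0,m_+]$ to $\Theta$ is
$$
\Theta_+=-\frac{2a}{y}+\int_y^{\delta_1}\frac{2(U-\coth U)}{x^2}\,dx-\frac{2m'}{\delta_1^2},
$$
where $m'$ is the mass of the third stage. On $(y,\delta_1)$ we have $U-\coth U\leq a-1$, and $a\geq1$. Therefore
$$
\Theta_+\leq-\frac{2a}{y}+\frac{2(a-1)}{y}=-\frac2y .
$$
On $(y,\delta_1/5)$ we have $U-\coth U\geq1-\coth1>-1/3$. Where $\tilde l\geq\delta_1/5$ we have $b(\tilde u)/\tilde l^2\geq-50/\delta_1^2$, and the mass is at most $C\delta\Lambda(\delta)$. Therefore
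$$
\Theta_+\geq-\frac{2a+2/3}{y}-\frac{C\Lambda(\delta)}{\delta}.
$$
The same bounds hold for the other half.

Put $\kappa=n_J-\Theta$. By Lemma \ref{lem:total}, and because $\Lambda(\delta)/\delta$ is much smaller than $1/y_0$, we obtain
$$
0\leq\kappa\leq\sum_\pm\frac{2a_\pm+1}{y_\pm}.
$$
In other words, the new path twists too far to the right, and the correction is a left twist. The function $(2a+1)/\cosh^2a$ is decreasing for $a\geq1$, and its value at $1$ is less than $3/2$. Since $\min\tilde l=r=y_\pm/\cosh a_\pm$, it follows that
\begin{equation}
\label{eq:correction}
\kappa\min_J\tilde l^{\,2}\leq\frac32(y_++y_-).
\end{equation}

Apply Proposition \ref{prop:replace} with this $\kappa$. By (\ref{eq:gain}), (\ref{eq:correction}) and Lemma \ref{lem:mass},
$$
d\big(Z(m_-),Z(m_+)\big)\leq\len(J)-\frac12\delta^{5/4}+2\delta^{3/2}+C\Lambda(\delta)\big(\delta^2\Lambda(\delta)+\delta^{7/4}\big).
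$$
For small $\delta$ the right side is less than $\len(J)-\eta$, which contradicts (\ref{eq:almost}). Hence (\ref{eq:contrary}) is impossible, and we have proved

\begin{theorem}
\label{thm:gap}
For all $X,Y\in T(S)$ there is $\eta>0$ such that
$$
d(X,W)+d(W,Y)\geq d(X,Y)+\eta
$$
whenever $W\in T(S)$ has a simple closed geodesic of length less than $\eta$.
\end{theorem}

\section{Conclusions}
\label{sec:concl}

Theorem \ref{thm:gap} keeps the minimizing sequences of paths in a compact set.

\begin{theorem}
\label{thm:geodesic}
For all $X,Y\in T(S)$ there is a path $\gamma:[0,d(X,Y)]\to T(S)$ from $X$ to $Y$ with $d(\gamma(s),\gamma(t))=t-s$ for all $s\leq t$.
\end{theorem}

\begin{proof}
Assume that $X\neq Y$. Take paths $\gamma_k$ from $X$ to $Y$ whose lengths tend to $d(X,Y)$, and parametrize them with constant speed on $[0,d(X,Y)]$. By Theorem \ref{thm:gap}, for large $k$ they lie in the set where all curves have length at least $\eta$. The mapping class group acts cocompactly on this set by Mumford's theorem. Therefore the earthquake norm and the Teichm\"uller norm are comparable on it. The paths $\gamma_k$ are thus uniformly Lipschitz for the Teichm\"uller metric, whose closed balls are compact. A subsequence converges uniformly to a path $\gamma$ in $T(S)$. The speeds tend to $1$, so $d(\gamma(s),\gamma(t))\leq t-s$. A strict inequality would contradict the triangle inequality for $X$, $\gamma(s)$, $\gamma(t)$ and $Y$.
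\end{proof}

This completes the proof of Theorem 1. Finally, we give the explicit geodesics and the estimate for the asymmetry of $d$.

\begin{theorem}
\label{thm:twist}
There is $c=c(S)>0$ such that, if $l_*=l_\alpha(X)<c$ and $X_t=E^{t\alpha}(X)$, then
$$
d(X_s,X_t)=(t-s)l_*,\qquad d(X_t,X)\geq l_*\min\{1,ct|\log l_*|\}
$$
for $0\leq s\leq t\leq1$.
\end{theorem}

\begin{proof}
The constants again depend only on $S$. Take a Bers decomposition of $X$, and put $\tau=l\cdot(\theta-\theta(X))$ and $f=l\tau$. Then $f(X_t)=tl_*$ and $df=l^2d\theta+2\tau\,dl$. Let $\Omega$ be the set where $l_*/2<l<2l_*$, $|\tau|<4$ and all cuffs are shorter than $L_0+1$. We claim that on $\Omega$
\begin{equation}
\label{eq:calibration}
-\frac{C\|V\|}{|\log l_*|}\leq df(V)\leq\|V\|,\qquad|dl(V)|\leq\frac{C\|V\|}{|\log l_*|}.
\end{equation}

By density it is enough to consider $V=e_\beta$ for a curve $\beta$. If $\beta$ is a cuff, the claim is clear. Otherwise, each of the $i$ arcs of $\beta$ which cross the standard collar of $\alpha$ has length
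$$
2\arcsinh\frac{\cosh(\sigma_k/2)}{\sinh(l/2)}\geq2|u|+2|\log l|.
$$
The collars of the cuffs are disjoint, so
$$
l_\beta\geq i\,(2|u|+2|\log l|)+(N-i)/C .
$$
On the other hand $|dl(e_\beta)|\leq i$, and Proposition \ref{prop:estimates}(2) gives
$$
df(e_\beta)=2i\,(u\tanh u-1+\tau\tanh u)+O(li+l^2N).
$$
For small $l_*$ these estimates imply (\ref{eq:calibration}).

A path which starts at $X_s$, $0\leq s\leq1$, and leaves $\Omega$ has length at least $l_*$. Indeed, at the first exit either $l$ has changed by at least $l_*/2$, or $|f|\geq2l_*$, or some cuff has length $L_0+1$. The first two cases are covered by (\ref{eq:calibration}) and the third by Lemma \ref{lem:slow}. By (\ref{eq:calibration}), a path in $\Omega$ from $X_s$ to $X_t$ has length at least $(t-s)l_*$, which is the length of the twist between these points. A path in $\Omega$ from $X_t$ to $X$ has length at least $tl_*|\log l_*|/C$.
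\end{proof}

Theorem 2 follows at once. Letting $l_*\to0$, we see that the ratio $d(Y,X)/d(X,Y)$ is unbounded on every $T(S)$.

\end{document}
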